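\documentclass[]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\lsym}{\lambda^{\texttt{sym}}_{2}}
\newcommand{\lstar}{\lambda^{\ast}_{2}}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On the exact symmetry threshold of the graphical lasso for paired data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fused penalties are used to learn what the Gaussian graphical models of two dependent groups have in common. Ranciati and Roverato gave a value of the fusion parameter that is sufficient for the graphical lasso for paired data to return a fully symmetric model. We determine the exact threshold, for every sample covariance matrix and every value of the sparsity parameter. It is computed from one ordinary graphical lasso fit. The threshold cannot be expressed by radicals and it is not monotone in the sparsity parameter: with $p$ variables, the values of that parameter giving a symmetric solution form $2^{\Theta(p^{2})}$ intervals in the worst case. We also find the exact threshold in the nineteen submodel classes that involve the fusion parameter. The known bound is valid in seven of them and fails in the other twelve, for which we give a sharp replacement. Finally, we obtain the threshold for arbitrary colourings, and prove that a bound of the known form exists if and only if the colour space is a Jordan algebra.
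\end{abstract}

\section{Introduction}\label{SEC:intro}
A Gaussian graphical model describes conditional independence through the zeros of the concentration matrix, and the graphical lasso estimates these zeros by means of an $\ell_{1}$ penalty \citep{yuan2007,friedman2008}. When the same variables are observed in several groups, a fused penalty can be added to make corresponding concentrations equal. This was done by \citet{danaher2014} for independent groups, and by \citet{ranciati2021} for two dependent groups. The resulting models are coloured graphical models in the sense of \citet{hojsgaard2008}, and those suited to paired data are called pdRCON models \citep{roverato2024}.

\citet{ranciati2024} introduced the graphical lasso for paired data (pdglasso), which selects a pdRCON model using a sparsity parameter $\lambda_{1}$ and a fusion parameter $\lambda_{2}$. Their main theorem gives an explicit value $\lsym$ such that the solution is fully symmetric whenever $\lambda_{2}\geq\lsym$, and they use it as the upper end of the grid for $\lambda_{2}$. The condition is only sufficient, it ignores $\lambda_{1}$, and it is proved only when all types of symmetry are penalized. We know of no later improvement. Necessary and sufficient conditions are available for a different property, namely a block diagonal solution. See \citet{witten2011} and \citet{mazumder2012} for the graphical lasso, and \citet{danaher2014}, \citet{yang2015} and \citet{wang2026} for fused penalties on independent groups. \citet{graczyk2025} gave sufficient conditions, of irrepresentability type, for recovering equalities among off-diagonal concentrations.

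In this paper, we replace $\lsym$ by the exact threshold $\lstar$, which follows from the optimality conditions and costs one graphical lasso fit. We then address the three questions that this formula raises. The first is whether $\lstar$ has a closed form, or at least decreases with $\lambda_{1}$. Both answers are negative, and we find the worst-case order of the number of its oscillations. The second is what happens in the submodel classes of \citet{ranciati2024}, where some symmetries are imposed and others are left unpenalized. We give the threshold in every class, together with a sharp explicit bound for the classes in which $\lsym$ fails. The third is how far the theory extends beyond two groups, and we answer it for arbitrary colourings.

Section~\ref{SEC:background} fixes the notation, and Section~\ref{SEC:threshold} gives the threshold and its use in the choice of $\lambda_{2}$. The three questions are treated in Sections~\ref{SEC:shape}, \ref{SEC:submodels} and \ref{SEC:colourings}, and Section~\ref{SEC:conclusions} closes the paper. All proofs are in Appendix~\ref{SEC:proofs}.

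\section{The graphical lasso for paired data}\label{SEC:background}
Let $V=L\cup R$ index $p=2q$ variables, with $L=\{1,\ldots,q\}$. For $i\in L$ we put $i'=i+q$ and $(i')'=i$, and $J$ is the permutation matrix of the map $i\mapsto i'$. An \emph{entry} of a symmetric matrix is an unordered pair $e=ij$, possibly with $i=j$, and its \emph{twin} is $e'=i'j'$. The entries $ii'$ are their own twins. The others form pairs of three types: for distinct $i,j\in L$, these are the \emph{vertex} pairs $\{ii,i'i'\}$, the \emph{inside-block} pairs $\{ij,i'j'\}$ and the \emph{across-block} pairs $\{ij',i'j\}$. A matrix $\Theta$ is \emph{fully symmetric} if $J\Theta J=\Theta$, that is, if $\theta_{e}=\theta_{e'}$ for every $e$.

We write $\norm{\cdot}_{1}$ and $\norm{\cdot}_{\infty}$ for the sum and the maximum of the absolute values of the elements of a matrix. The set $\Sign(x)$ is $\{x/|x|\}$ for $x\neq0$ and $[-1,1]$ for $x=0$, and it is applied elementwise to arrays. The sample covariance matrix $S$ may be any positive semidefinite matrix. The graphical lasso minimizes
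\begin{align*}
\mathcal{L}_{\lambda_{1}}(\Theta)=-\log\det(\Theta)+\tr(S\Theta)+\lambda_{1}\norm{\Theta}_{1}
\end{align*}
over the positive definite matrices, and its solution is characterized by
\begin{align}\label{EQN:kkt}
\Theta^{-1}-S\in\lambda_{1}\Sign(\Theta).
\end{align}
The pdglasso solution $\hT$ minimizes
\begin{align}\label{EQN:pdglasso}
\mathcal{L}_{\lambda_{1}}(\Theta)+\lambda_{2}\left(\norm{\Theta_{LL}-\Theta_{RR}}_{1}+\norm{\Theta_{LR}-\Theta_{RL}}_{1}\right).
\end{align}
Both objectives are strictly convex. If $\lambda_{1}>0$ or $S$ is positive definite, their sublevel sets are compact, locally uniformly in $\lambda_{1}$. The solutions then exist, are unique and depend continuously on $\lambda_{1}$.

We split $S$ into $\bar{S}=(S+JSJ)/2$ and $D=S-\bar{S}$. In this notation, Theorem~4.1 of the arXiv version of \citet{ranciati2024} states that $\hT$ is fully symmetric if $\lambda_{2}\geq\lsym$, where
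\begin{align*}
\lsym=\norm{D}_{\infty}=\max_{e}|s_{e}-s_{e'}|/2 .
\end{align*}

\section{The exact threshold and the choice of the penalty}\label{SEC:threshold}
Let $\tT$ be the graphical lasso solution with penalty $\lambda_{1}$ computed from $\bar{S}$ in place of $S$, and let $\tS=\tT^{-1}$.

\begin{thm}\label{THM:main}
Let $\lambda_{1}>0$. The pdglasso solution $\hT$ is fully symmetric if and only if $\lambda_{2}\geq\lstar$, where
\begin{align}\label{EQN:threshold}
\lstar=\lstar(\lambda_{1})=\lVert S-\tS\rVert_{\infty}-\lambda_{1},
\end{align}
and in that case $\hT=\tT$. For $\lambda_{1}=0$, a fully symmetric solution exists if and only if $\bar{S}$ is positive definite and $\lambda_{2}\geq\lsym$.
\end{thm}
\begin{proof}
See Appendix~\ref{SEC:proof.main}.
\end{proof}

Thus, all grid values above $\lstar$ return the same fit, and all values below it return a model with some asymmetry. To compare $\lstar$ with $\lsym$, we introduce the \emph{slack} $\kappa_{e}=\lambda_{1}-|\bar{s}_{e}-\tilde{\sigma}_{e}|$. By (\ref{EQN:kkt}) it lies in $[0,\lambda_{1}]$, and it vanishes whenever $\tilde{\theta}_{e}\neq0$, in particular on the diagonal.

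\begin{cor}\label{COR:slack}
Let $\lambda_{1}>0$.
\begin{enumerate}
\item[(i)] We have $\lstar=\max_{e}(|d_{e}|-\kappa_{e})$. Hence $\lsym-\lambda_{1}\leq\lstar\leq\lsym$, and $\lstar=\lsym$ if and only if $\kappa_{e}=0$ at some entry where $|d_{e}|$ is maximal.
\item[(ii)] Write $i\sim j$ if $i$ and $j$ lie in the same connected component of the graph whose edges are the pairs with $|\bar{s}_{ij}|>\lambda_{1}$. Then
\begin{align*}
\lstar\leq\max\Big\{\max_{i\sim j}|d_{ij}|,\ \max_{i\not\sim j}|s_{ij}|-\lambda_{1}\Big\}\leq\lsym ,
\end{align*}
and the first inequality is an equality if no component has more than two vertices.
\end{enumerate}
\end{cor}
\begin{proof}
See Appendix~\ref{SEC:proof.main}.
\end{proof}

Part (i) shows that, for every $S$, $\lsym$ is the smallest value that works for all $\lambda_{1}>0$ at once. Part (ii) refines it without any optimization.

The fit $\tT$ does not change when the two halves of an observation are exchanged. The classical Monte Carlo randomization argument \citep[see][]{hemerik2018} therefore gives a choice of $\lambda_{2}$ with finite-sample error control, with no refitting.

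\begin{cor}\label{COR:calibration}
Let $S=n^{-1}\sum_{l}y^{(l)}(y^{(l)})^{\top}$ for i.i.d.\ observations of a vector $Y$ with the same distribution as $JY$, and let $\lambda_{1}>0$ depend on the data only through $\bar{S}$. Compute $S^{(1)},\ldots,S^{(B)}$ independently, each after replacing every $y^{(l)}$ by $Jy^{(l)}$ independently with probability $1/2$. If $\lambda_{2}$ is the $j$th largest of the values $\lVert S^{(b)}-\tS\rVert_{\infty}-\lambda_{1}$, then $\hT$ is fully symmetric with probability at least $1-j/(B+1)$.
\end{cor}
\begin{proof}
See Appendix~\ref{SEC:proof.main}.
\end{proof}

\section{Dependence of the threshold on the data and on $\lambda_{1}$}\label{SEC:shape}
Unlike $\lsym$, the threshold (\ref{EQN:threshold}) involves the solution of an optimization problem. The next result shows that no formula built from $S$, $\lambda_{1}$ and rational constants by arithmetic operations, roots, absolute values and maxima can take its place. The example is a chordless cycle, as in the algebraic study of maximum likelihood estimation by \citet{sturmfels2010}.

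\begin{thm}\label{THM:radicals}
There is a positive definite $10\times10$ integer matrix $S$, with $\lsym=1$, for which $\lstar(1)\approx0.40002$ cannot be expressed by radicals over the rationals.
\end{thm}
\begin{proof}
See Appendix~\ref{SEC:proof.radicals}.
\end{proof}

Setting two twins to zero makes them equal, so one may expect a symmetric solution to remain symmetric when $\lambda_{1}$ increases. This is false, and the threshold can move between $0$ and $\lsym$ a very large number of times.

\begin{thm}\label{THM:oscillation}
Let $\Lambda(S,\lambda_{2})$ be the set of values $\lambda_{1}>0$ for which $\hT$ is fully symmetric.
\begin{enumerate}
\item[(i)] For every $q\geq6$ there are a positive definite $S$ with $\lsym>0$, an integer $N\geq3^{(q/2-1)\lfloor q/6\rfloor}$ and values $0<t_{0}<\cdots<t_{2N}$ such that $\lstar(t_{j})=\lsym$ for even $j$ and $\lstar(t_{j})=0$ for odd $j$. Hence $\Lambda(S,\lambda_{2})$ has at least $N$ connected components for every $\lambda_{2}\in[0,\lsym)$.
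\item[(ii)] For all $S$ and $\lambda_{2}$, the set $\Lambda(S,\lambda_{2})$ has at most $3^{7p^{2}+3}$ connected components.
\end{enumerate}
The largest possible number of components is therefore $2^{\Theta(p^{2})}$.
\end{thm}
\begin{proof}
See Appendix~\ref{SEC:proof.oscillation}.
\end{proof}

The proof starts from the exponentially long lasso path of \citet{mairal2012}. Placing that example in one column of the concentration matrix gives only $2^{\Omega(p)}$ oscillations. To reach $2^{\Omega(p^{2})}$, we make the rows of an off-diagonal block act as a sequence of lasso problems, each driven by the earlier ones. The oscillations then multiply under composition, as they do in deep networks \citep{telgarsky2016}. The construction also shows that a single entry of the ordinary graphical lasso path can change sign $2^{\Omega(p^{2})}$ times.

\section{pdRCON submodel classes}\label{SEC:submodels}
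\citet{ranciati2024} also allow the three types of pairs to have separate fusion parameters, each taken from $\{0,\lambda_{2},\infty\}$. The value $\infty$ imposes the corresponding equalities. Of the $27$ resulting classes, $19$ involve $\lambda_{2}$. In seven of these no parameter is zero, and in the other twelve at least one type is unpenalized. The latter include the penalty of \citet{ranciati2021}, which leaves the across-block pairs free.

Fix one of the $19$ classes and let $\lambda_{1}>0$. Call a matrix \emph{fused} if $\theta_{e}=\theta_{e'}$ for all pairs whose parameter is $\lambda_{2}$ or $\infty$, and let $T$ be the set of entries in the pairs with parameter $\lambda_{2}$. In this section $\tT=\tS^{-1}$ minimizes $\mathcal{L}_{\lambda_{1}}$ over the fused matrices, and $\bar{s}_{\max}=\max_{i}\bar{s}_{ii}$.

\begin{thm}\label{THM:classes}
The solution $\hT$ is fused if and only if $\lambda_{2}\geq\lstar$, where
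\begin{align*}
\lstar=\max_{e\in T}\,\big(|s_{e}-\tilde{\sigma}_{e}|-\lambda_{1}\big)_{+}.
\end{align*}
In the seven classes with no zero parameter, $\tT$ is the matrix of Theorem~\ref{THM:main} and $\lstar\leq\lsym$. In the other twelve classes,
\begin{align}\label{EQN:class.bound}
\lstar\leq\lsym+\bar{s}_{\max}+\lambda_{1}.
\end{align}
\end{thm}
\begin{proof}
See Appendix~\ref{SEC:proof.classes}.
\end{proof}

The right side of (\ref{EQN:class.bound}) does not tend to zero with the asymmetry of $S$. Nevertheless, none of its three terms can be reduced.

\begin{thm}\label{THM:sharp}
Fix any of the twelve classes, and let $\rho>0$, $\lambda_{1}>0$ and $\mu>\rho+7\lambda_{1}$. The supremum of $\lstar$, over all $q$ and all positive definite $S$ with $\lsym=\rho$ and $\bar{s}_{\max}=\mu$, is equal to $\rho+\mu+\lambda_{1}$.
\end{thm}
\begin{proof}
See Appendix~\ref{SEC:proof.sharp}.
\end{proof}

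In particular, in these classes no constant multiple of $\lsym$ is sufficient, and a grid that ends at $\lsym$ may stop well before the solution is fused.

\section{General colourings}\label{SEC:colourings}
A \emph{colouring} is a partition of the entries into classes $C$, each made only of diagonal or only of off-diagonal entries. We set $m_{C}=1$ in the first case and $m_{C}=2$ in the second. The \emph{colour space} $\Z$ consists of the symmetric matrices that are constant on every class, and $\Pi S\in\Z$ is obtained by averaging $S$ within classes. Let $\hT$ minimize
\begin{align}\label{EQN:general}
\mathcal{L}_{\lambda_{1}}(\Theta)+\lambda_{2}\sum_{C}m_{C}\sum_{\{e,f\}\subseteq C}w_{ef}\,|\theta_{e}-\theta_{f}|,
\end{align}
where $w_{ef}\geq0$ and the positive weights connect each class. The classes $\{e,e'\}$ with unit weights give back (\ref{EQN:pdglasso}).

For $F\subseteq C$ we write $x(F)=\sum_{e\in F}x_{e}$, and $\partial_{w}(F)=\sum_{e\in F,\,f\in C\setminus F}w_{ef}$. For a symmetric matrix $X$ we put
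\begin{align*}
\Phi_{\lambda}(X)=\max_{C}\ \max_{\emptyset\neq F\subsetneq C}\ \frac{(|x(F)|-\lambda|F|)_{+}}{\partial_{w}(F)},
\end{align*}
an empty maximum being zero. We say that $\Z$ is a \emph{Jordan algebra} if it is closed under squaring.

\begin{thm}\label{THM:general}
Let $\lambda_{1}>0$, and let $\tT=\tS^{-1}$ minimize $\mathcal{L}_{\lambda_{1}}$ over $\Z$.
\begin{enumerate}
\item[(i)] We have $\hT\in\Z$ if and only if $\lambda_{2}\geq\lstar=\Phi_{\lambda_{1}}(S-\tS)$.
\item[(ii)] If $\Z$ is a Jordan algebra, then $\tT$ is the graphical lasso solution computed from $\Pi S$, and
$\Phi_{2\lambda_{1}}(S-\Pi S)\leq\lstar\leq\Phi_{0}(S-\Pi S)$.
\item[(iii)] If $\Z$ is not a Jordan algebra, then $\lstar>0$ for some positive definite $S\in\Z$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{SEC:proof.general}.
\end{proof}

For paired data $\Phi_{0}(S-\Pi S)=\lsym$. Parts (ii) and (iii) thus say that a sufficient value of $\lambda_{2}$ which, like $\lsym$, vanishes whenever $S\in\Z$ exists exactly for Jordan algebras. In that case $\Phi_{0}(S-\Pi S)$ is the smallest value that works for all $\lambda_{1}>0$.

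The connection between Jordan algebras and models that are linear in both the covariance and the concentration matrix is due to \citet{seely1971} and \citet{jensen1988}. The orbits of any group of permutations of $V$ give a Jordan algebra, so part (ii) covers any number of dependent groups. It also covers colourings that come from no permutation group \citep{klin2019}. When all weights are one, $\partial_{w}(F)=|F|(|C|-|F|)$, and $\Phi_{\lambda}$ is computed by sorting the entries of each class.

\section{Conclusions}\label{SEC:conclusions}
We have determined exactly when the pdglasso returns a symmetric model, in every submodel class and for every colouring. In practice, the grid for $\lambda_{2}$ can end at $\lstar$. This value should be recomputed for each $\lambda_{1}$, since a symmetric solution at one value of $\lambda_{1}$ does not guarantee symmetry at a larger one.

The examples behind Theorems~\ref{THM:oscillation} and \ref{THM:sharp} are worst cases, and we have not studied the typical size of these effects. We have also not determined the constant in the exponent of Theorem~\ref{THM:oscillation}, nor the best form of (\ref{EQN:class.bound}) when $\bar{s}_{\max}\leq\lsym+7\lambda_{1}$.

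\appendix
\section{Proofs}\label{SEC:proofs}

\subsection{An optimality lemma}
We use the notation of Section~\ref{SEC:colourings}. Testing a fused penalty on subsets is a standard device \citep{hoefling2010}, and inequalities of the form (\ref{EQN:cut}) were obtained for classes estimated as zero by \citet{yang2015} and \citet{wang2026}. The lemma shows that the same inequalities govern nonzero classes.

\begin{lem}\label{LEM:cut}
Let $\lambda_{1}\geq0$, suppose that $\tT=\tS^{-1}$ minimizes $\mathcal{L}_{\lambda_{1}}$ over $\Z$, and put $r_{e}=s_{e}-\tilde{\sigma}_{e}$. Then, with $\tilde{\theta}_{C}$ the value of $\tT$ on the class $C$,
\begin{align}\label{EQN:restricted}
-r(C)/|C|\in\lambda_{1}\Sign(\tilde{\theta}_{C}).
\end{align}
Replace $\lambda_{2}w_{ef}$ in (\ref{EQN:general}) by arbitrary $u_{ef}\in[0,\infty]$, with $\infty\cdot0=0$. This objective has a minimizer that lies in $\Z$ if and only if
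\begin{align}\label{EQN:cut}
|r(F)|\leq\lambda_{1}|F|+\partial_{u}(F)\qquad\text{for all $C$ and all }\emptyset\neq F\subsetneq C,
\end{align}
and the minimizer is then $\tT$.
\end{lem}
\begin{proof}
The fused penalty vanishes on $\Z$, so $\tT$ is the only candidate. By convexity, it is a minimizer if and only if all directional derivatives at $\tT$ are nonnegative. The derivative in a symmetric direction $H$ is $\sum_{C}m_{C}\phi_{C}(h)$, where $h$ is the restriction of $H$ to $C$ and
\begin{align*}
\phi_{C}(h)=\sum_{e\in C}r_{e}h_{e}+\lambda_{1}\sum_{e\in C}g_{C}(h_{e})+\sum_{\{e,f\}\subseteq C}u_{ef}|h_{e}-h_{f}|.
\end{align*}
Here $g_{C}(x)=|x|$ if $\tilde{\theta}_{C}=0$, and $g_{C}(x)=\varsigma x$ if $\tilde{\theta}_{C}$ has sign $\varsigma=\pm1$. Optimality over $\Z$ gives $\phi_{C}(\pm\one_{C})\geq0$, which is (\ref{EQN:restricted}). Checking term by term, we have
\begin{align*}
\phi_{C}(h)=\int_{0}^{\infty}\big\{\phi_{C}(\one_{\{h>t\}})+\phi_{C}(-\one_{\{h<-t\}})\big\}\,dt .
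\end{align*}
Hence $\tT$ is a minimizer if and only if $\phi_{C}(\pm\one_{F})\geq0$ for all $C$ and all $\emptyset\neq F\subsetneq C$.

If $\tilde{\theta}_{C}=0$, this is (\ref{EQN:cut}). Otherwise it reads $|x(F)|\leq\partial_{u}(F)$, with $x(F)=\varsigma r(F)+\lambda_{1}|F|$, and this implies (\ref{EQN:cut}). Conversely, (\ref{EQN:cut}) gives $x(F)\geq-\partial_{u}(F)$ for all $F$. Since $x(C)=0$ by (\ref{EQN:restricted}), the same inequality for $C\setminus F$ gives $x(F)\leq\partial_{u}(F)$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main} and its corollaries}\label{SEC:proof.main}
The graphical lasso objective for $\bar{S}$ is invariant under $\Theta\mapsto J\Theta J$, so its unique minimizer $\tT$ is fully symmetric. On fully symmetric matrices $\tr(S\Theta)=\tr(\bar{S}\Theta)$, so $\tT$ also minimizes $\mathcal{L}_{\lambda_{1}}$ over them. We apply Lemma~\ref{LEM:cut} to the classes $\{e,e'\}$ with $u_{ee'}=\lambda_{2}$. Condition (\ref{EQN:cut}) becomes $|r_{e}|\leq\lambda_{1}+\lambda_{2}$ for all $e\neq e'$, and for $e=e'$ this inequality holds by (\ref{EQN:restricted}). This proves (\ref{EQN:threshold}).

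If $\lambda_{1}=0$ and $\bar{S}$ is positive definite, the same argument applies with $\tS=\bar{S}$. If $\bar{S}$ is singular, the orthogonal projection $P$ onto its kernel commutes with $J$. Then (\ref{EQN:pdglasso}) tends to $-\infty$ along $I+tP$, so there is no solution.

We turn to Corollary~\ref{COR:slack}. Passing from $e$ to $e'$ changes the sign of $d_{e}$ and preserves $\bar{s}_{e}-\tilde{\sigma}_{e}$. Therefore $\max\{|r_{e}|,|r_{e'}|\}=|d_{e}|+\lambda_{1}-\kappa_{e}$, which gives (i). By \citet{witten2011} and \citet{mazumder2012}, the graph of $\tT$ has the same connected components as the graph in (ii). For $i\not\sim j$ we thus have $\tilde{\sigma}_{ij}=0$, and $|r_{ij}|-\lambda_{1}=|s_{ij}|-\lambda_{1}\leq|d_{ij}|$. For $i\sim j$ we have $|r_{ij}|-\lambda_{1}\leq|d_{ij}|$. If no component has more than two vertices, then $i\sim j$ implies $\kappa_{ij}=0$, so that $\lstar\geq|d_{ij}|$. This proves (ii).

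In Corollary~\ref{COR:calibration}, the original sample and the $B$ randomized samples are exchangeable, and they share $\bar{S}$, $\lambda_{1}$ and $\tS$. Their $B+1$ thresholds are therefore exchangeable. The solution fails to be symmetric only if fewer than $j$ of the other thresholds are at least as large as the original one. At most $j$ of the $B+1$ thresholds can have this property, so its probability is at most $j/(B+1)$.

\subsection{Proof of Theorem~\ref{THM:radicals}}\label{SEC:proof.radicals}
Let $q=5$, let $A$ be the adjacency matrix of the cycle $1,2,\ldots,10$, and put $\bar{S}=9I+3A$. Let $d_{13}=1$ and $d_{68}=-1$, the other entries of $D$ being zero. Then $S=\bar{S}+D$ is strictly diagonally dominant, and $\lsym=1$.

Define polynomials by $\tau_{0}=2$, $\tau_{1}=y$ and $\tau_{k+1}=y\tau_{k}-\tau_{k-1}$, and set
\begin{align*}
f(y)=\tau_{5}-5\tau_{4}=y^{5}-5y^{4}-5y^{3}+20y^{2}+5y-10 .
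\end{align*}
Since $f(5)<0<f(11/2)$, we may fix a root $y\in(5,11/2)$; numerically $y\approx5.20001$. Let $W$ be the circulant matrix whose element at cyclic distance $k$ is $w_{k}=10\,\tau_{5-k}/\tau_{5}$, for $k=0,\ldots,5$. Then $w_{0}=10$, $w_{1}=2$ and $w_{2}=2y-10$. As $y>2$, the $\tau_{k}$ increase with $k$, so $1>w_{2}>\cdots>w_{5}>0$.

The recursion, together with $2\tau_{1}=y\tau_{0}$, gives $(yI-A)W=(10y-4)I$. Thus $W^{-1}$ is positive definite, negative on the edges of the cycle and zero at the other off-diagonal entries. The matrix $W-\bar{S}$ equals $1$ on the diagonal, $-1$ on the edges, and lies in $(0,1)$ elsewhere. By (\ref{EQN:kkt}), $W=\tS$ for $\lambda_{1}=1$. The maximum in (\ref{EQN:threshold}) is attained at the entry $68$, and $\lstar(1)=2y-10$.

The polynomial $f$ is irreducible by Eisenstein's criterion at $5$. Modulo $2$ it is the product $y(y+1)(y^{3}+y+1)$ of distinct irreducible factors, so by Dedekind's theorem its Galois group contains a $3$-cycle. A transitive group of degree five with a $3$-cycle contains the alternating group, and is not solvable. Hence no root of $f$ can be expressed by radicals.

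\subsection{Proof of Theorem~\ref{THM:oscillation}}\label{SEC:proof.oscillation}
We say that a function on an interval has $N$ \emph{sign changes} if its values are nonzero and alternate in sign at some $N+1$ increasing points, called witnesses. Suppose that $f$ has $N$ sign changes on $[-a,a]$, and that a continuous function $u$ crosses $[-a,a]$ on each of $N'$ non-overlapping intervals. Then $f\circ u$ has $NN'$ sign changes, by the intermediate value theorem.

For a positive definite $m\times m$ matrix $K$ and $t>0$, let
\begin{align*}
P_{t}(v)=\argmin_{z\in\mathbb{R}^{m}}\ \tfrac{1}{2}(z-v)^{\top}K(z-v)+t\norm{z}_{1}.
\end{align*}
This map is continuous in $(t,v)$, and $z=P_{t}(v)$ if and only if $K(v-z)\in t\Sign(z)$. In this proof $e_{j}$ denotes the $j$th unit vector, and $v_{j}=e_{j}+K^{-1}e_{j}$. For $h$ near $0$ and $t$ near $1$, the optimality condition shows that
\begin{align}\label{EQN:read}
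P_{t}(v_{j}+h)=e_{j}+\frac{(Kh)_{j}+1-t}{K_{jj}}\,e_{j}.
\end{align}

\paragraph{Step 1: one oscillating lasso.}
We show that, for every $m\geq2$, there is a $K$ with $K_{1m}\neq0$ such that the first coordinate of $s\mapsto P_{1}(se_{m})$ has $3^{m-2}$ sign changes. The design is that of \citet{mairal2012}. Let
\begin{align*}
X_{1}=(1),\qquad X_{j+1}=\begin{pmatrix}X_{j}&2\alpha_{j}\one\\0&\alpha_{j}\end{pmatrix},\qquad
w^{(j)}(s)=\argmin_{w}\ \tfrac{1}{2}\norm{s\one-X_{j}w}_{2}^{2}+\norm{w}_{1},
\end{align*}
with $\alpha_{j}>0$ to be chosen. The function $w^{(1)}$ is soft thresholding, which has one sign change. Suppose that the first coordinate of $w^{(j)}$ has $3^{j-1}$ sign changes on $[-a,a]$.

If $b(s)$ is the last coordinate of $w^{(j+1)}(s)$, then the other coordinates are $w^{(j)}(u(s))$, where $u(s)=s-2\alpha_{j}b(s)$. A lasso residual is never longer than the response. We can thus choose $\alpha_{j}$ so small that the last coefficient vanishes for every response of norm at most $a\sqrt{j+1}$. Then $u(s)=s$ on $[-a,a]$. As $|s|\to\infty$ we have $w^{(j+1)}(s)/s\to X_{j+1}^{-1}\one$, whose last coordinate is $1/\alpha_{j}$, and so $u(s)/s\to-1$. Hence $u$ crosses $[-a,a]$ three times, and the first coordinate of $w^{(j+1)}$ has $3^{j}$ sign changes.

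Now take $K=X_{m}^{\top}X_{m}$, so that $K_{1m}=2\alpha_{m-1}$. The vector $P_{1}(se_{m}/(2\alpha_{m-1}))$ is the lasso solution for the design $X_{m}$ and the response $s(1,\ldots,1,1/2)^{\top}$. On the interval $[-a,a]$ used to choose $\alpha_{m-1}$, its last coordinate vanishes and the others are $w^{(m-1)}(s)$. This proves the claim.

\paragraph{Step 2: composition.}
A \emph{cascade} of depth $k$ is a sequence of functions
\begin{align}\label{EQN:cascade}
z_{i}(t)=P_{t}\Big(a_{i}+\sum_{l<i}\gamma_{il}z_{l}(t)\Big),\qquad i=1,\ldots,k,
\end{align}
with constant vectors $a_{i}$ and scalars $\gamma_{il}$. We show that, for every $\ell\geq1$, there is a cascade of depth $k=3\ell-1$ in which the first coordinate of $z_{k}$ has $3^{(m-2)\ell}$ sign changes.

At first we keep the penalty fixed at $1$, and supply an external input $se_{m}$ with $s\in[-1,1]$. Call a function of $s$ \emph{available} if it is a constant vector plus a linear combination, with scalar coefficients, of the input and of the layers built so far. Suppose that $g(s)e_{m}$ is available and that $g$ has $N$ sign changes. Initially $g(s)=s$ and $N=1$.

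Append the layer $z=P_{1}(cg\,e_{m})$. For large $c$, its first coordinate has $3^{m-2}N$ sign changes, by Step~1. The function $h=cg\,e_{m}-z$ is now available and bounded. Moreover, $g^{+}=(Kh)_{1}$ equals the sign of the first coordinate of $z$ wherever that coordinate is nonzero, so $g^{+}$ also has $3^{m-2}N$ sign changes. For small $\eta>0$, append two more layers, which by (\ref{EQN:read}) are
\begin{align*}
z'=P_{1}(v_{1}+\eta h)=e_{1}+\frac{\eta g^{+}}{K_{11}}e_{1},\qquad
z''=P_{1}(v_{m}+z'-e_{1})=e_{m}+\frac{\eta K_{1m}g^{+}}{K_{11}K_{mm}}e_{m}.
\end{align*}
Thus $g^{+}e_{m}$ is available. We perform $\ell$ such rounds, and stop the last one after its first layer. This uses $3\ell-2$ layers and gives $3^{(m-2)\ell}$ sign changes.

It remains to remove the external input. Put $t=1-\delta s$ for a small $\delta>0$. By (\ref{EQN:read}), $se_{m}=K_{mm}\{P_{t}(v_{m})-e_{m}\}/\delta$, so one initial layer $P_{t}(v_{m})$ reproduces the input exactly. We replace $P_{1}$ by $P_{t}$ in the other layers. These are continuous functions of $(s,t)$ that do not otherwise depend on $\delta$. For small $\delta$, the signs at the finitely many witnesses are therefore unchanged.

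\paragraph{Step 3: realization by the graphical lasso.}
Let $Z(t)$ and $B$ be the $k\times m$ matrices with rows $z_{i}(t)^{\top}$ and $(Ka_{i})^{\top}$, and let $U$ be unit lower triangular with $U_{il}=-\gamma_{il}$ for $l<i$. Solving row by row, we see that $Z(t)$ is the only solution of
\begin{align}\label{EQN:system}
B-UZK\in t\Sign(Z).
\end{align}
Suppose that $Z_{n}$ solves (\ref{EQN:system}) with $(U,K)$ replaced by $(U_{n},K_{n})\to(U,K)$. Then $Z_{n}$ is bounded, because $U$ and $K$ are invertible. Every limit point solves (\ref{EQN:system}), because $\Sign$ has a closed graph. Hence $Z_{n}\to Z(t)$.

Put $H=\diag(\xi^{-1},\ldots,\xi^{-k})$ and $A=UHU^{\top}$, so that $AH^{-1}\to U$ as $\xi\downarrow0$. Given $\xi$, the matrix
\begin{align*}
M=\begin{pmatrix}A&\varepsilon B\\ \varepsilon B^{\top}&K\end{pmatrix}
\end{align*}
is positive definite for small $\varepsilon>0$. Let $\Theta=W^{-1}$ be the graphical lasso solution for $M$ with penalty $\varepsilon t$, partitioned in the same way. Block inversion gives $W_{12}=-W_{11}\Theta_{12}K_{\varepsilon}$, where $K_{\varepsilon}=W_{22}-W_{21}W_{11}^{-1}W_{12}$. By (\ref{EQN:kkt}), the matrix $Z'=-H\Theta_{12}/\varepsilon$ satisfies
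\begin{align*}
B-(W_{11}H^{-1})Z'K_{\varepsilon}\in t\Sign(Z').
\end{align*}
Since $\norm{W-M}_{\infty}\leq\varepsilon t$, we have $W_{11}\to A$ and $K_{\varepsilon}\to K$ as $\varepsilon\to0$. Choosing first $\xi$ and then $\varepsilon$ small makes $Z'$ as close as we wish to $Z(t)$ at all the witnesses. For this $M$, the entry $\theta_{k,k+1}$ has $N=3^{(m-2)\ell}$ sign changes as a function of the penalty.

\paragraph{Step 4: proof of (i).}
Take $\ell=\lfloor q/6\rfloor$ and $m=q+1-3\ell$. Then $M$ has order $q$, and $m-2\geq q/2-1$. Let $\bar{S}=\diag(M,M)$, so that $\tT$ consists of two copies of the solution for $M$. Let $e$ be the entry $(k,k+1)$, and let $t_{0}<t_{2}<\cdots<t_{2N}$ be the witnesses for $\tilde{\theta}_{e}$. At these values of $\lambda_{1}$, the continuous function $\tilde{\sigma}_{e}-\bar{s}_{e}$ is alternately $\lambda_{1}$ and $-\lambda_{1}$. It therefore vanishes at intermediate points $t_{1},t_{3},\ldots,t_{2N-1}$. Thus $\kappa_{e}=0$ at $t_{j}$ for even $j$, and $\kappa_{e}=t_{j}$ for odd $j$.

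Let $d_{e}=-d_{e'}=d$, with the other entries of $D$ zero, where $d\in(0,t_{0})$ is so small that $S=\bar{S}+D$ is positive definite. Then $\lsym=d$, and $\lstar=(d-\kappa_{e})_{+}$ by Corollary~\ref{COR:slack}. This proves (i).

\paragraph{Step 5: proof of (ii).}
Consider the following equations in three scalars $\lambda_{1},x,y$ and seven $p\times p$ matrices $\Theta,W,G,\Gamma,a,b,c$:
\begin{gather*}
\lambda_{1}=x^{2},\quad xy=1,\quad\Theta=GG^{\top},\quad W\Theta=I,\quad W-\bar{S}=\lambda_{1}\Gamma,\\
\Gamma_{ij}^{2}+a_{ij}^{2}=1,\quad a_{ij}\theta_{ij}=0,\quad\Gamma_{ij}\theta_{ij}=b_{ij}^{2},\quad(s_{ij}-w_{ij})^{2}+c_{ij}^{2}=(\lambda_{1}+\lambda_{2})^{2}.
\end{gather*}
By (\ref{EQN:kkt}) and Theorem~\ref{THM:main}, the projection of their real solution set on the coordinate $\lambda_{1}$ is $\Lambda(S,\lambda_{2})$. A subset of $\mathbb{R}^{n}$ defined by polynomial equations of degree at most two has at most $2\cdot3^{n-1}$ connected components \citep{milnor1964}. Here $n=7p^{2}+3$, and projection does not increase the number of components.

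\subsection{Proof of Theorem~\ref{THM:classes}}\label{SEC:proof.classes}
Take as classes the pairs with parameter $\lambda_{2}$ or $\infty$, and leave all other entries as singletons. The formula for $\lstar$ is then Lemma~\ref{LEM:cut}. For $e\in T$, (\ref{EQN:restricted}) gives $|r_{e}+r_{e'}|\leq2\lambda_{1}$, so that
\begin{align*}
|r_{e}|-\lambda_{1}\leq|r_{e}-r_{e'}|/2\leq\lsym+|\tilde{\sigma}_{e}-\tilde{\sigma}_{e'}|/2 .
\end{align*}
If no parameter is zero, fused means fully symmetric, and the last term vanishes. In general, (\ref{EQN:restricted}) gives $\tilde{\sigma}_{ii}+\tilde{\sigma}_{i'i'}=2(\bar{s}_{ii}+\lambda_{1})$, whether or not the vertex pairs are fused. For $e=ij$, positive definiteness and the Cauchy--Schwarz inequality yield
\begin{align*}
|\tilde{\sigma}_{e}|+|\tilde{\sigma}_{e'}|\leq\sqrt{\tilde{\sigma}_{ii}\tilde{\sigma}_{jj}}+\sqrt{\tilde{\sigma}_{i'i'}\tilde{\sigma}_{j'j'}}\leq2(\bar{s}_{\max}+\lambda_{1}),
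\end{align*}
which proves (\ref{EQN:class.bound}).

\subsection{Proof of Theorem~\ref{THM:sharp}}\label{SEC:proof.sharp}
In view of (\ref{EQN:class.bound}), only the lower bound is needed. Write $\lambda=\lambda_{1}$, and fix one type with parameter zero, which we call the \emph{free} type. We first build a fused matrix $\Theta$, and then a matrix $S$ for which $\tT=\Theta$. The idea is to let many weak asymmetries of the free type add up on four variables.

Let $M=\{1,2,1',2'\}$, and choose within $M$ a pair $\{e,e'\}$ with parameter $\lambda_{2}$. Let $Z$ be the symmetric matrix indexed by $M$ with $z_{e}=1$, $z_{e'}=-1$ and all other entries zero. Its spectral norm is one. For $\beta\in(0,1)$ put
\begin{align*}
W_{M}=(\mu+\lambda)(I+\beta Z),\qquad S_{M}=(\mu+\lambda)I-\lambda\one\one^{\top}-\rho Z .
\end{align*}
Then $W_{M}$ is positive definite. So is $S_{M}-\lambda\one\one^{\top}$, whose eigenvalues are at least $\mu-7\lambda-\rho$. It follows that $a=\lambda^{2}\one^{\top}S_{M}^{-1}\one$ lies in $(0,\lambda)$.

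\paragraph{The matrix $\Theta$.}
We add a set $H$ of auxiliary variables, in twin pairs. Each $h\in H$ carries a number $\sigma_{h}>0$ and a nonnegative vector $u_{h}\in\mathbb{R}^{M}$, and we set
\begin{align*}
\Theta_{HH}=\diag(\sigma_{h}^{-1}),\qquad\Theta_{Mh}=-u_{h},\qquad\Theta_{MM}=W_{M}^{-1}+G,\qquad G=\sum_{h\in H}\sigma_{h}u_{h}u_{h}^{\top}.
\end{align*}
The Schur complement of $\Theta_{HH}$ is $W_{M}^{-1}$. Hence $\Theta$ is positive definite, and $W=\Theta^{-1}$ satisfies
\begin{align}\label{EQN:W.blocks}
W_{MM}=W_{M},\qquad W_{Mh}=\sigma_{h}W_{M}u_{h},\qquad w_{hg}=\sigma_{h}\sigma_{g}u_{h}^{\top}W_{M}u_{g}+\sigma_{h}\one_{\{h=g\}}\quad(h,g\in H).
\end{align}

Let $\epsilon=\min\{\rho,\lambda\}$. Given a nonnegative vector $u=(x,z)$, with $x$ indexed by $\{1,2\}$ and $z$ by $\{1',2'\}$, we form a twin pair with $h\in L$, $u_{h}=u$, $\sigma_{h}=\mu$ and
\begin{align*}
(u_{h'},\sigma_{h'})=
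\begin{cases}
((z,x),\ \mu-\epsilon)&\text{if the free type is vertex,}\\
((z,z),\ \mu)&\text{if the free type is inside-block,}\\
((x,x),\ \mu)&\text{if the free type is across-block.}
\end{cases}
\end{align*}
In each case, the entries of $\Theta$ involving $h$ or $h'$ differ from their twins only in pairs of the free type. With $J$ now restricted to $M$, the pair adds to $G-JGJ$ the matrix $\Psi(u)=uu^{\top}-Juu^{\top}J$, multiplied by $\epsilon$ in the first case and by $\mu$ in the others.

The matrices $uu^{\top}$ with $u\geq0$ span all symmetric matrices, and $\Psi(Ju)=-\Psi(u)$. Therefore every symmetric $E$ with $JEJ=-E$ is a finite sum of such contributions. Taking $E=JW_{M}^{-1}J-W_{M}^{-1}$, we obtain finitely many pairs for which $\Theta_{MM}$ is fully symmetric. We add one more pair, with $u_{h}=u_{h'}=c\one$ and $\sigma_{h}=\sigma_{h'}=\mu$, where $c$ is so large that all entries of $\Theta_{MM}$ are positive. Then $\Theta$ is fused.

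Finally, we replace every pair by $k$ copies, dividing its vectors by $\sqrt{k}$. This leaves $G$ unchanged. By (\ref{EQN:W.blocks}), all elements of $W_{MH}$ and of $W_{HH}-\diag(\sigma_{h})$ tend to zero uniformly as $k\to\infty$.

\paragraph{The matrix $S$.}
Put $S_{MM}=S_{M}$, $S_{MH}=W_{MH}+\lambda\one\one^{\top}$ and $Q=S_{HM}S_{M}^{-1}S_{MH}$. Let $S_{HH}$ agree with $Q$ off the diagonal, and let $s_{hh}=w_{hh}-\lambda$. All elements of $Q$ tend uniformly to $a$. The Schur complement $S_{HH}-Q$ is diagonal, with elements tending to $\sigma_{h}-\lambda-a>\mu-3\lambda>0$. Thus $S$ is positive definite for large $k$. Outside $M\times M$, the elements of $D$ are at most $\epsilon/2+o(1)$ in absolute value, and $\bar{s}_{hh}\leq\mu-\lambda+o(1)$. For large $k$ we therefore have $\lsym=\rho$ and $\bar{s}_{\max}=\mu$.

Let $\Delta=\{\rho+\beta(\mu+\lambda)\}Z$, extended by zeros. The matrix $W-S-\Delta$ equals $\lambda$ on $M\times M$ and on the diagonal, where $\Theta$ is positive. It equals $-\lambda$ on $M\times H$, where $\Theta$ is nonpositive. At the remaining entries it tends uniformly to $-a\in(-\lambda,0)$, and there $\Theta$ is zero. Hence $W-S-\Delta\in\lambda\Sign(\Theta)$ for large $k$, which means that $\Theta$ minimizes $\mathcal{L}_{\lambda}(\cdot)+\tr(\Delta\,\cdot)$.

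The added term vanishes on fused matrices, and $\Theta$ is fused, so $\tT=\Theta$. Theorem~\ref{THM:classes} now gives $\lstar\geq w_{e}-s_{e}-\lambda=\rho+\beta(\mu+\lambda)$. Letting $\beta\to1$ completes the proof.

\subsection{Proof of Theorem~\ref{THM:general}}\label{SEC:proof.general}
Part (i) is Lemma~\ref{LEM:cut} with $u_{ef}=\lambda_{2}w_{ef}$.

Note that $I\in\Z$. If $\Z$ is closed under squaring, it contains $XY+YX$ for all $X,Y\in\Z$, and so it contains all polynomials in $\tT$. By the Cayley--Hamilton theorem, $\tS\in\Z$. Then $\tS-\Pi S$ takes the value $-r(C)/|C|$ on the class $C$, and (\ref{EQN:restricted}) is condition (\ref{EQN:kkt}) for $\Pi S$. In particular $\lVert\tS-\Pi S\rVert_{\infty}\leq\lambda_{1}$, so the sums of $S-\tS$ and of $S-\Pi S$ over $F$ differ by at most $\lambda_{1}|F|$. This gives (ii).

If $Z\in\Z$ and $Z^{2}\notin\Z$, then for small $t>0$ the matrix $S_{0}=I-tZ\in\Z$ is positive definite, and $S_{0}^{-1}=I+tZ+t^{2}Z^{2}+O(t^{3})$ is not in $\Z$. The graphical lasso solution for $cS_{0}$ with penalty $\lambda_{1}$ is $c^{-1}$ times the solution for $S_{0}$ with penalty $\lambda_{1}/c$, and the latter tends to $S_{0}^{-1}$ as $c\to\infty$. For $S=cS_{0}$ with $c$ large, we thus have $\hT\notin\Z$ at $\lambda_{2}=0$. By (i), $\lstar>0$, which proves (iii).

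\end{document}
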